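# Double barrier strategies are optimal for every càdlàg surplus process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study de Finetti's dividend problem with compulsory capital injections, random discounting and a concave payoff. Let the surplus be any càdlàg adapted process satisfying a first-moment condition. We prove that it is optimal to reflect it between two barriers that depend neither on the starting time nor on the initial capital. No Markov or semimartingale property is needed. For a Markov additive process with a general modulator, the barriers are functions of the modulator. This settles the continuous-time problem for that class.

## 1. Known results and what is new

A firm pays dividends, raises capital at unit cost $\beta>1$, and must keep its surplus non-negative. Double barrier strategies were proved optimal for spectrally negative Lévy processes in [1], and for spectrally positive ones in [2]. Noba [3] treated two-sided jumps under a smoothness assumption.

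Mata López, Noba, Pérez and Yamazaki [4, Theorem 3.1] added a concave payoff $w$, collected at an exponential time of rate $r$. Write $\alpha$ for $r$ plus the discount rate. They assume that:

- $X$ is an integrable Lévy process, is not driftless compound Poisson, and satisfies a smoothness condition;
- $w$ is non-decreasing, $w'(0)\le\beta\alpha/r$ and $w'(\infty)<\alpha/r$.

They deduce barrier optimality for Markov additive processes (MAPs) with finitely many regimes [4, Theorem 4.1].

The strongest later result I know is due to Noba [5]. He considers MAPs modulated by a general right process, without the payoff $w$, and solves the problem when dividends are allowed only at renewal times. By approximation he recovers the Lévy and finite-regime results without smoothness assumptions. For a general modulator with dividends in continuous time, he obtains "insight into the possible form of optimal strategies". In a related direction, Mordecki and Oliú [6] prove that two-sided reflection is optimal for Lévy processes with a convex running cost and no solvency constraint.

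This paper proves the following.

1. **Theorem 1** removes all distributional assumptions except a first moment.
2. **Theorem 2** identifies the marginal value of capital and the dividend barrier in the same generality.
3. **Theorem 3** solves the continuous-time problem for general MAPs, left open in [5]. It also allows a state-dependent concave payoff.
4. **Theorem 4** treats the model of [4] for every continuous concave $w$ with $w'(\infty)<\alpha/r$. When $w'(0)\le\beta\alpha/r$, it determines all optimal dividend barriers.

These results contain Theorems 3.1 and 4.1 of [4]. In view of [5], I do not claim the removal of smoothness alone as new.

**Sources of ideas.** The lattice argument in Section 3 follows Topkis [7]. A single process that determines the optimal control for all initial positions appears, for monotone control, in Bank and El Karoui [8]. Theorem 2 uses the path-switching method of [9, 10]; see [11, 12] for related dividend models. Noba [3] uses the fact that two paths reflected at the same barriers approach each other. The key step here, Lemma 4, goes the other way: optimality forces paths to coalesce, and this produces the barriers.

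## 2. Setting and results

We work on a filtered probability space satisfying the usual conditions. Primes denote right derivatives, and $k=\beta-1>0$. The data are:

- a càdlàg adapted process $X$ with $X_0=0$; put $X^*_t=\sup_{s\le t}|X_s|$;
- a continuous, adapted, strictly decreasing discount factor $D$ with $D_0=1$ and $D_\infty=0$; put $\mu(dt)=-dD_t$;
- a payoff $f_t(u)$, progressively measurable in $(t,\omega)$, and continuous and concave in $u\ge0$.

Thus $\mu$ is a random probability measure with full support and no atoms. We assume that, for constants $K<\infty$ and $\theta<1$,
$$
\mathbb E\int_0^\infty X_t^*\,\mu(dt)<\infty,\qquad -K(1+u)\le f_t(u)\le K+\theta u. \tag{A}
$$

An *initial condition* $(S,\xi)$ consists of a finite stopping time $S$ and an $\mathcal F_S$-measurable $\xi$ with $\mathbb E[D_S|\xi|]<\infty$. A *strategy* is a pair $(L,R)$ of adapted, right-continuous, non-decreasing processes that vanish before $S$. They may jump at $S$. The surplus is
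$$
U_t=\xi+X_t-X_S-L_t+R_t,\qquad t\ge S. \tag{1}
$$
The strategy is *admissible* if $U\ge0$ and $\mathbb E\int D\,dR<\infty$. We maximise
$$
J=\mathbb E\Big[\int_{[S,\infty)}D_t\,(dL_t-\beta\,dR_t)+\int_S^\infty f_t(U_t)\,\mu(dt)\Big].
$$
Let $V(x)$ be the value from $(0,x)$. The problem of [4] is the case $D_t=e^{-\alpha t}$, $f=(r/\alpha)w$.

Cancelling a common part of $dL$ and $dR$ preserves $U$ and increases $J$. We therefore identify a strategy with $U$, taking $dL$ and $dR$ mutually singular unless they are specified otherwise.

We call $U$ the *reflection in* $[a,b]$ if (1) holds, $a_t\le U_t\le b_t$ for all $t\ge S$, $dL$ is carried by $\{U=b\}$, and $dR$ is carried by $\{U=a\}$. By Lemma 1 below, these conditions determine $U$ path by path.

**Theorem 1.** *Assume (A). There are optional processes $0\le a\le b\le\infty$, with $a$ finite, such that for every initial condition the reflection in $[a,b]$ exists, is admissible and is optimal. It is the pointwise smallest optimal surplus. If $f_t'(0)\le\beta$ for all $t$, then $a\equiv0$.*

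For example, $X$ may be a fractional Brownian motion with drift, with $D_t=e^{-\alpha t}$.

For $x\ge0$ let $\sigma_x=\inf\{t\ge0:x+X_t<0\}$. For stopping times $\tau$ and $\sigma\le\sigma_x$, possibly infinite, put
$$
\Gamma_x(\tau,\sigma)=\mathbb E\Big[\int_0^{\tau\wedge\sigma}f_t'(x+X_t)\,\mu(dt)+D_\tau1_{\{\tau<\sigma\}}+\beta D_\sigma1_{\{\sigma\le\tau\}}\Big].
$$
This is well defined in $(-\infty,\infty]$, because $f'\ge-K$.

**Theorem 2.** *Assume (A). For every $x\ge0$,*
$$V'(x)=\min_{\sigma\le\sigma_x}\ \sup_\tau\ \Gamma_x(\tau,\sigma).$$
*If $f_t'(0)\le\beta$ for all $t$, the minimum is attained at $\sigma_x$. If $b_0$ is deterministic, then $b_0=\inf\{x\ge0:V'(x)=1\}$.*

### Markov additive processes

Let $H$ be a right-continuous adapted process in a separable metrizable space $E$. Let $(\mathbb P_y)_{y\in E}$ be laws with $H_0=y$ and $X_0=0$. We call $(X,H)$ a MAP if, for some $\sigma$-field $\mathcal E$ containing the Borel sets of $E$, the following hold.

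- **(M1)** For each $\mathcal E$-measurable $\varphi$, the process $\varphi(H)$ is optional under every $\mathbb P_y$.
- **(M2)** Let $F\ge0$ be a path functional, measurable for the coordinate $\sigma$-field built from $\mathcal B(\mathbb R)\otimes\mathcal E$. Then $y\mapsto\mathbb E_yF(X,H)$ is $\mathcal E$-measurable, and for every finite stopping time $S$,
$$\mathbb E_y[F(X_{S+\cdot}-X_S,H_{S+\cdot})\mid\mathcal F_S]=\mathbb E_{H_S}F(X,H).$$

This includes the translation-invariant right processes on $\mathbb R\times E$ of [5]. For a Borel semigroup, take $\mathcal E$ to be the Borel sets. In general, take the sets $A$ for which $\mathbb R\times A$ lies in the $\sigma$-field generated by the $\lambda$-excessive functions, $\lambda>0$. That $\sigma$-field contains the Borel sets and is preserved by the semigroup, and its measurable functions are optional along the process [13].

**Theorem 3.** *Let $(X,H)$ be a MAP. Let $D_t=\exp(-\int_0^tq(H_s)\,ds)$ and $f_t(u)=f(H_t,u)$, with $q>0$ and $f$ Borel. Suppose the standing assumptions, including (A), hold under every $\mathbb P_y$. Then there are $\mathcal E$-measurable functions $0\le\mathbf a\le\mathbf b\le\infty$ such that, under every $\mathbb P_y$, the barriers of Theorem 1 are*
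$$a_t=\mathbf a(H_t),\qquad b_t=\mathbf b(H_t).$$
*Moreover, $\mathbf b(y)<\infty$ if $H$, started at $y$, stays there for a positive time.*

In the setting of [5] we have $f=0$, $q\ge q_0>0$ and $\sup_y\mathbb E_yX_1^*<\infty$. We take $q(H)$ locally integrable, so that $D>0$. Then $\mathbb E_yX_t^*=O(1+t)$ and $\int X^*d\mu=\int D\,dX^*\le\int e^{-q_0t}dX_t^*$, so (A) holds. Hence reflection in $[0,\mathbf b(H_t)]$ is optimal, where
$$
\mathbf b(y)=\inf\Big\{x\ge0:\ \sup_\tau\mathbb E_y\big[D_\tau1_{\{\tau<\sigma_x\}}+\beta D_{\sigma_x}1_{\{\sigma_x\le\tau\}}\big]=1\Big\}. \tag{2}
$$

### Lévy processes

**Theorem 4.** *Let $X$ be any Lévy process with $\mathbb E|X_1|<\infty$. Let $D_t=e^{-\alpha t}$ and $f=(r/\alpha)w$, where $w$ is continuous and concave on $[0,\infty)$ with $-\infty\le w'(\infty)<\alpha/r$.*

*(i) There are constants $0\le a\le b<\infty$ such that reflection in $[a,b]$ is optimal for every initial capital.*

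*(ii) Suppose $w'(0)\le\beta\alpha/r$. Put $Z_t=\sup_{s\le t}X_s-X_t$, $\kappa_B=\inf\{t:Z_t>B\}$ and*
$$
g(B)=\beta-\mathbb E\int_0^{\kappa_B}e^{-\alpha t}\big(\beta\alpha-rw'(B-Z_t)\big)\,dt,\qquad B\ge0.
$$
*Let $b_-=\inf\{B:g(B)\le1\}$ and $b_+=\inf\{B:g(B)<1\}$. For $B\in[0,\infty)$, reflection in $[0,B]$ is optimal for every initial capital if and only if $b_-\le B\le b_+$.*

*(iii) If $w'(0)<\beta\alpha/r$, every optimal surplus lies between the reflections in $[0,b_-]$ and $[0,b_+]$. In particular, it is unique when $b_-=b_+$.*

The barrier $b^*$ of [4] is $b_+$.

## 3. The smallest optimal strategy

**Lemma 1.** *Let $U^i$ be the reflection in $[a^i,b^i]$, $i=1,2$, from the same initial condition. Infinite barriers are allowed. If $a^1\le a^2+\delta$ and $b^1\le b^2+\delta$ for a constant $\delta\ge0$, then $U^1\le U^2+\delta$.*

*Proof.* The process $\Delta=U^1-U^2-\delta$ has locally finite variation and starts from $\Delta_{S-}=-\delta$. On $\{\Delta>0\}$ we have $U^1>a^1$ and $U^2<b^2$. So neither $dR^1$ nor $dL^2$ charges this set, and $d\Delta\le0$ there. The chain rule and convexity give $(\Delta_t^+)^2\le2\int_{[S,t]}\Delta_s^+\,d\Delta_s\le0$. ∎

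Fix $(S,\xi)$ and write $\langle A\rangle=\mathbb E\int_S^\infty A_t\,\mu(dt)$. By Tonelli's theorem, $\int D\,dL=\int L\,d\mu$, and likewise for $R$. By (1),
$$U_t+L_t\le|\xi|+2X_t^*+R_t. \tag{3}$$
Hence $J=\langle L-\beta R+f(U)\rangle$ is finite for admissible strategies. One such strategy is $L=0$, $R_t=\sup_{S\le s\le t}(\xi+X_s-X_S)^-$.

Define the convex functions
$$c_t(u)=K+u-f_t(u),\qquad h_t(u)=\beta u-f_t(u).$$
By (A), $(1-\theta)u\le c_t(u)\le(2K+1)(1+u)$. Eliminating $L$ or $R$ by means of (1) gives
$$J=\langle K+\xi+X-X_S\rangle-C(U),\qquad C(U):=\langle c(U)+kR\rangle, \tag{4}$$
$$J=\beta\langle\xi+X-X_S\rangle-\langle kL+h(U)\rangle. \tag{5}$$
These identities also hold when $dL$ and $dR$ are not mutually singular. So we must minimise $C$. Write $e(U)=C(U)-\inf C$.

Put $Y=U-X$ and $Y_{S-}=\xi-X_S$. Then $R$ is the positive variation of $Y$:
$$R_t=\sup\sum_i(Y_{t_i}-Y_{t_{i-1}})^+, \tag{6}$$
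where $t_0=S-$ and $S\le t_1<\dots<t_m\le t$.

**Lemma 2.** *Consider admissible strategies from $(S,\xi)$.*

*(i) $U^1\wedge U^2$ and $U^1\vee U^2$ are admissible, and*
$$C(U^1\wedge U^2)+C(U^1\vee U^2)\le C(U^1)+C(U^2).$$

*(ii) If $\sum_ne(U^n)<\infty$, there is an optimal $U$ such that, almost surely, $U_t=\liminf_nU_t^n$ for all but countably many $t$.*

*(iii) There is a pointwise smallest optimal surplus. We denote it by $U^{S,\xi}$.*

*Proof.* (i) For real numbers,
$$(u_1\wedge u_2-v_1\wedge v_2)^++(u_1\vee u_2-v_1\vee v_2)^+\le(u_1-v_1)^++(u_2-v_2)^+.$$
If the pairs $(u_1,u_2)$ and $(v_1,v_2)$ have the same order, this is an equality. Otherwise the two arguments on the left lie between those on the right and have the same sum, so convexity applies. By (6), the total injections of the minimum and the maximum are at most $R^1+R^2$. The sum of the running costs is unchanged.

(ii) By (i), $e(U^1\wedge U^2)\le e(U^1)+e(U^2)$. Thus $U^{n,m}=U^n\wedge\dots\wedge U^m$ satisfies $e(U^{n,m})\le\sum_{j\ge n}e(U^j)$. Put
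$$\tilde U=\lim_n\lim_mU^{n,m}=\liminf_nU^n,\qquad \tilde R=\liminf_n\liminf_mR^{n,m}.$$
Fatou's lemma gives $\langle\tilde R\rangle<\infty$. As $\tilde R$ is non-decreasing, it is almost surely finite at all times. By (3), so is $\tilde U$. Fatou's lemma now gives $\langle c(\tilde U)+k\tilde R\rangle\le\inf C$.

Every sum in (6) for $\tilde U-X$ is at most $\tilde R_t$. So $\tilde U-X$ has locally finite variation. The process $U_t=\tilde U_{t+}$ is therefore non-negative, càdlàg and adapted. It equals $\tilde U$ outside a countable set, and its injections satisfy $R_t\le\tilde R_{t+}$. Since $\mu$ has no atoms, $U$ is admissible and optimal.

(iii) Optimal strategies exist by (ii) and are closed under minima by (i). Choose a decreasing sequence of them along which $\langle U\rangle$ tends to its infimum over optimal strategies. By (ii), some optimal $U^*$ attains this infimum. For any optimal $U$ we get $\langle U^*-U^*\wedge U\rangle=0$. Right-continuity and the full support of $\mu$ give $U^*\le U$. ∎

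**Lemma 3.** *(i) Let $U=U^{S,\xi}$, let $T\ge S$ be a finite stopping time, and put $\eta=\xi+X_T-X_S-L_{T-}+R_{T-}$. Then $U=U^{T,\eta}$ on $[T,\infty)$.*

*(ii) For finite stopping times $S,T$ and $x\in\mathbb R$, we have $U^{S,x}=U^{T,x}$ on $\{S=T\}$.*

*Proof.* (i) We have $\mathbb E[D_T|\eta|]\le\langle|\xi|+2X^*+L+R\rangle<\infty$. Any admissible strategy from $(T,\eta)$ can be appended to $U|_{[S,T)}$. The resulting cost is its cost from $(T,\eta)$ plus a constant. So the tail of $U$ is optimal from $(T,\eta)$, and appending $U^{T,\eta}$ is optimal from $(S,\xi)$. Minimality gives both inequalities.

(ii) Exchange the two strategies on $\{S=T\}\in\mathcal F_S\cap\mathcal F_T$. The sum of their costs is unchanged, so both new strategies are optimal. Minimality again gives both inequalities. ∎

## 4. Coalescence and the proof of Theorem 1

**Lemma 4.** *Let $U^i=U^{S,\xi_i}$, $i=1,2$. On the event $\{\xi_1\le\xi_2\}$,*
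$$U^2-U^1=\big(\xi_2-\xi_1-L^1-L^2-R^1-R^2\big)^+. \tag{7}$$
*In particular, on this event $U^1\le U^2$, and*
$$U_t^1=U_t^2\quad\text{whenever }L_t^1>0\text{ or }R_t^2>0. \tag{8}$$

*Proof.* The idea is to let the richer firm pay all the dividends and the poorer firm receive all the injections, until the two meet.

Put $\delta=\xi_2-\xi_1$, $\Lambda=L^1+L^2$, $P=R^1+R^2$ and $G=(\delta-\Lambda-P)^+$. On the event $\{\delta\ge0\}\in\mathcal F_S$ define
$$\hat U^1=\tfrac12(U^1+U^2-G),\qquad \hat U^2=\tfrac12(U^1+U^2+G).$$
Off this event put $\hat U^i=U^i$. We now argue on $\{\delta\ge0\}$.

Since $U^2-U^1\ge\delta-\Lambda-P$, we have $0\le G\le|U^2-U^1|$. So $\hat U^1$ and $\hat U^2$ lie between $U^1$ and $U^2$ and have the same sum. They are therefore non-negative, and by convexity
$$c(\hat U^1)+c(\hat U^2)\le c(U^1)+c(U^2).$$

Next, $\delta-G=\delta\wedge(\Lambda+P)$. On each path, $d(\delta-G)=\rho\,d(\Lambda+P)$ for some function $0\le\rho\le1$. With integrals over $[S,t]$,
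$$\hat U_t^1=\xi_1+X_t-X_S+\tfrac12\int(1+\rho)\,dP-\tfrac12\int(1-\rho)\,d\Lambda,$$
$$\hat U_t^2=\xi_2+X_t-X_S+\tfrac12\int(1-\rho)\,dP-\tfrac12\int(1+\rho)\,d\Lambda.$$
Hence $\hat R^1+\hat R^2\le P$.

Thus $\hat U^i$ is admissible from $(S,\xi_i)$, and the sum of the two costs has not increased. Both $\hat U^i$ are therefore optimal, so $\hat U^i\ge U^i$. Since the sums agree, $\hat U^i=U^i$. This is (7).

If $U_t^2>U_t^1$, compare (7) with the identity $U^2-U^1=\delta+L^1-L^2-R^1+R^2$. This gives $L_t^1+R_t^2=0$, which proves (8). ∎

We use the optional section theorem and the following result.

**Aggregation theorem** (Dellacherie and Lenglart [14, Theorem 4]). *Let $A(S)$ be a bounded family of random variables indexed by finite stopping times. Suppose that $A(S)$ is $\mathcal F_S$-measurable, that $A(S)=A(T)$ a.s. on $\{S=T\}$, and that $A(S)\ge\limsup_jA(S_j)$ a.s. whenever $S_j\downarrow S$. Then there is an optional process $A$ with $A_S=A(S)$ a.s. for all $S$.*

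**Proof of Theorem 1.** Define
$$a(S)=U_S^{S,0},\qquad b(S)=\sup_{n\in\mathbb N}U_S^{S,n}. \tag{9}$$
By Lemma 4, the supremum is an increasing limit.

*Step 1: bounds.* Lemma 4 gives $U_S^{S,\xi}\le b(S)$. It also gives $U_S^{S,\xi}\ge a(S)$ on $\{\xi\ge0\}$. On $\{\xi<0\}$ the latter inequality is trivial if $a(S)=0$. If $a(S)>0$, then $U^{S,0}$ injects capital at $S$, and (8) gives $U_S^{S,\xi}=a(S)$. Lemma 3(i) now yields
$$a(T)\le U_T^{S,\xi}\le b(T)\quad\text{for every finite stopping time }T\ge S. \tag{10}$$

*Step 2: aggregation.* Let $S_j\downarrow S$. By (10) and right-continuity,
$$\limsup_ja(S_j)\le\lim_jU_{S_j}^{S,0}=a(S),\qquad \liminf_jb(S_j)\ge\sup_n\lim_jU_{S_j}^{S,n}=b(S).$$
Together with Lemma 3(ii), this allows us to aggregate $\arctan a(S)$ and $-\arctan b(S)$. We obtain optional processes $a$ and $b$. By (10) and the section theorem, up to evanescence, $0\le a<\infty$ and $a\le U^{S,\xi}\le b$ on $[S,\infty)$.

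*Step 3: the controls act only at the barriers.* Let $U=U^{S,\xi}$. For $z\ge0$ put $T_z=\inf\{t:L_t>z\}$. Fix $m\in\mathbb N$, let $T=T_z\wedge(S+m)$, and let $\eta$ be as in Lemma 3(i).

On $\{T_z<S+m\}$ we have $L_t-L_{T-}>0$ for every $t>T$. By Lemma 3(i) and (8), $U_t=U_t^{T,n}$ there for all $t>T$ and all integers $n\ge\eta$. Let $t\downarrow T$ and then $n\to\infty$. This gives $U_T=b_T$ on that event. As $m$ is arbitrary, the change-of-variables formula gives
$$\mathbb E\int1_{\{U_t\ne b_t\}}\,dL_t=\int_0^\infty\mathbb P(T_z<\infty,\ U_{T_z}\ne b_{T_z})\,dz=0.$$

Now define $T_z$ using $R$ instead, and again work on $\{T_z<S+m\}$. If $\eta\ge0$, then (8) gives $U_t=U_t^{T,0}$ for $t>T$, so $U_T=a_T$. If $\eta<0$, then $U_T\le a_T$ by Lemma 4, and equality follows from (10). The same formula shows that $dR$ is carried by $\{U=a\}$.

Hence $U^{S,\xi}$ is the reflection in $[a,b]$.

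*Step 4: the case $f'(0)\le\beta$.* Here $h$ is non-decreasing. In the strategy $U^{S,0}$, keep $L$ and replace $R$ by $\sup_{S\le s\le t}(X_s-X_S-L_s)^-\le R_t$. The new surplus lies between $0$ and $U^{S,0}$, and it vanishes at $S$. It is optimal by (5). By minimality it equals $U^{S,0}$, so $a(S)=0$. ∎

## 5. Proof of Theorem 2

The function $V$ is concave, because $J$ is concave in $(x,L,R)$ and the constraints are convex. Also $h'=\beta-f'\le\beta+K$, and
$$\Gamma_x(\tau,\sigma)=\beta-\mathbb E\Big[\int_0^{\tau\wedge\sigma}h_t'(x+X_t)\,\mu(dt)+kD_\tau1_{\{\tau<\sigma\}}\Big]. \tag{11}$$

*Lower bound.* Let $(U,L,R)$ be any optimal strategy from $x$, and let $\kappa=\inf\{t:R_t>0\}$. For $t<\kappa$ we have $0\le U_t\le x+X_t$. Hence $\kappa\le\sigma_x$. Given $\tau$, define the stopping time $\bar\tau$ to be $\tau$ on $\{\tau<\kappa\}$ and $\infty$ otherwise.

Starting from $x+\varepsilon$, use the dividends and injections
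$$L_t+(\varepsilon-R_{\bar\tau})^+1_{\{t\ge\bar\tau\}},\qquad R_t-\varepsilon\wedge R_{t\wedge\bar\tau}.$$
The surplus is $U_t+(\varepsilon-R_t)^+1_{\{t<\bar\tau\}}$. By (5),
$$V(x+\varepsilon)-V(x)\ge\beta\varepsilon-\mathbb E\Big[\int_0^{\bar\tau}\big(h(U+(\varepsilon-R)^+)-h(U)\big)\,d\mu+kD_{\bar\tau}(\varepsilon-R_{\bar\tau})^+\Big].$$
After division by $\varepsilon$, the integrands are bounded above. Fatou's lemma gives
$$V'(x)\ge\beta-\mathbb E\Big[\int_0^{\tau\wedge\kappa}h_t'(U_t)\,\mu(dt)+kD_\tau1_{\{\tau<\kappa\}}\Big]\ge\Gamma_x(\tau,\kappa). \tag{12}$$

*Upper bound.* Now let $(U,L,R)$ be optimal from $x+\varepsilon$, and fix $\sigma\le\sigma_x$. Put $M_t=\varepsilon\wedge L_t$ for $t<\sigma$, and $M_t=\varepsilon\wedge L_{\sigma-}$ for $t\ge\sigma$.

Starting from $x$, use the dividends $L-M$ and the injections $R_t+(\varepsilon-M_t)1_{\{t\ge\sigma\}}$. The surplus is
$$\tilde U_t=U_t-(\varepsilon-L_t)^+1_{\{t<\sigma\}}.$$
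Where it differs from $U_t$, it equals $x+X_t+R_t\ge x+X_t\ge0$. So it is admissible.

Let $\tau_z=\inf\{t:L_t>z\}$. By convexity and Tonelli's theorem,
$$h_t(U_t)-h_t(\tilde U_t)\ge\int_0^\varepsilon1_{\{t<\tau_z\wedge\sigma\}}h_t'(x+X_t)\,dz,\qquad \int M\,d\mu=\int_0^\varepsilon D_{\tau_z}1_{\{\tau_z<\sigma\}}\,dz.$$
Thus (5) and (11) give
$$V(x+\varepsilon)-V(x)\le\int_0^\varepsilon\Gamma_x(\tau_z,\sigma)\,dz\le\varepsilon\sup_\tau\Gamma_x(\tau,\sigma).$$
With (12), this proves the formula, and the minimum is attained at $\kappa$. If $h'\ge0$, then (11) is non-increasing in $\sigma$, so $\sigma_x$ is also a minimiser.

*The barrier.* Let $m(x)$ be the minimal cost from $x$. By (4), $V(x)-x$ equals a constant minus $m(x)$. The function $m$ is convex. It is non-increasing, because excess capital can be paid out at once.

By Theorem 1, $U_0^{0,x}=(x\vee a_0)\wedge b_0$. For $x\ge b_0$, the process $U^{0,x}$ is thus also a strategy from $b_0$ with the same cost. So $m(x)=m(b_0)$.

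Suppose that $0\le x<\tilde x\le b_0$ and $m(x)=m(\tilde x)$. Regarded as a strategy from $\tilde x$, the process $U=U^{0,x}$ has cost
$$m(x)-k\,\mathbb E[(U_0-x)^+-(U_0-\tilde x)^+].$$
This is at least $m(\tilde x)$. Hence $U_0\le x$, and $U$ is optimal from $\tilde x$. Minimality then gives $U_0\ge U_0^{0,\tilde x}\ge\tilde x$, a contradiction. Therefore
$$V(x)-x\ \text{ is strictly increasing on }[0,b_0]\text{ and constant afterwards.} \tag{13}$$
Concavity gives the formula for $b_0$. ∎

## 6. Proof of Theorem 3

Fix $x\in\mathbb R$. We construct an $\mathcal E$-measurable function $p_x$ such that
$$U_S^{S,x}=p_x(H_S)\quad\mathbb P_y\text{-a.s., for all }y\text{ and all finite stopping times }S. \tag{14}$$
Then we put $\mathbf a=p_0$ and $\mathbf b=\sup_np_n$. By (9), (M1) and the section theorem, $\mathbf a(H)$ and $\mathbf b(H)$ are the barriers.

For $\lambda\in\mathbb N$, $\varepsilon\ge0$ and a strategy from $(S,x)$, define
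$$\Phi(U)=\int_0^\infty\lambda e^{-\lambda t}\arctan U_{S+t}\,dt,\qquad Q^\varepsilon(U)=\frac1{D_S}\int_S^\infty(c(U)+kR)\,d\mu+\varepsilon\Phi(U).$$
The term $\varepsilon\Phi$ will select the smallest optimal strategy.

**Step 1.** *There is an $\mathcal E$-measurable function $W^\varepsilon$, not depending on $y$ or $S$, such that*
$$\mathbb E_y[Q^\varepsilon(U)\mid\mathcal F_S]\ge W^\varepsilon(H_S)\quad\text{for every admissible }U, \tag{15}$$
$$\inf_U\mathbb E_y[D_SQ^\varepsilon(U)]=\mathbb E_y[D_SW^\varepsilon(H_S)]. \tag{16}$$

For $n\ge1$ let $N=n2^n$, $t_j=S+j2^{-n}$ for $0\le j\le N$, and $t_{N+1}=\infty$. Call a strategy *$n$-simple* if it does the following. At $t_j$ it moves the surplus to an $\mathcal F_{t_j}$-measurable level $u_j\in4^{-n}\mathbb Z_{\ge0}$. On $(t_j,t_{j+1})$ it pays nothing and injects only what is needed to stay non-negative.

Take as the state at stage $j$ the triple $(z_j,d_j,H_{t_j})$, where $z_j$ is the surplus at $t_j$ before the move and $d_j=D_{t_j}/D_S$. Using $\int R\,d\mu=\int D\,dR$, split $Q^\varepsilon$ into non-negative costs over the intervals $[t_j,t_{j+1})$. The $j$-th cost and the next state are measurable functions of $z_j,d_j,u_j$ and the path $(X_{t_j+\cdot}-X_{t_j},H_{t_j+\cdot})$. Define $v_{N+1}=0$ and
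$$v_j(z,d,y)=\inf_{u\in4^{-n}\mathbb Z_{\ge0}}\mathbb E_y\big[\,j\text{-th cost}+v_{j+1}(\text{next state})\big].$$
The infima are countable, so these functions are measurable. Put $W_n=v_0(x,1,\cdot)$ and $W^\varepsilon=\inf_nW_n$.

By (M2) and backward induction, every $n$-simple strategy satisfies $\mathbb E_y[Q^\varepsilon\mid\mathcal F_S]\ge W_n(H_S)$. Choosing at each stage the first level within $\delta/(N+1)$ of the infimum attains this bound up to $\delta$. Choosing also $n$ as a measurable function of $H_S$, we obtain a strategy with
$$\mathbb E_y[Q^\varepsilon\mid\mathcal F_S]\le W^\varepsilon(H_S)+2\delta. \tag{17}$$

Now let $U$ be admissible. Let $U^n$ be the $n$-simple strategy whose level $u_j$ is $U_{t_j}$ rounded up to the grid. On $[t_j,t_{j+1})$ the process
$$Y_t^n=U_t^n-X_t=Y_{t_j}^n\vee\sup_{t_j\le s\le t}(-X_s)$$
is non-decreasing. Since $Y\ge-X$,
$$Y_{t_j}\le Y_t^n\le\sup_{t_j\le s\le t}Y_s+4^{-n}.$$
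Thus $U_t^n\to U_t$ at continuity points of $Y$.

The upper bound also holds at $t=t_{j+1}$ when $j<N$. So, for $t\le t_{j+1}$, the positive variation of $Y^n$ on $(t_j,t]$ is at most $R_t-R_{t_j}+4^{-n}$. Including the initial jump, we get $R^n\le R+(N+2)4^{-n}$. By (3) and conditional dominated convergence,
$$\limsup_n\mathbb E_y[Q^\varepsilon(U^n)\mid\mathcal F_S]\le\mathbb E_y[Q^\varepsilon(U)\mid\mathcal F_S].$$

This proves (15). In particular, $\mathbb E_y[D_SW^\varepsilon(H_S)]<\infty$, and taking $S=0$ shows that $W^\varepsilon$ is finite everywhere. The strategy in (17) is therefore admissible, which proves (16).

**Step 2: recovering the smallest optimiser.** Let $U^*=U^{S,x}$. By (15) and (16), $\mathbb E_y[Q^0(U^*)\mid\mathcal F_S]=W^0(H_S)$. Put $\psi_n=2^n(W^{2^{-n}}-W^0)$. Then (15) gives
$$\psi_n(H_S)\le\mathbb E_y[\Phi(U^*)\mid\mathcal F_S]\le\pi/2. \tag{18}$$
By (16), there are admissible $U^n$ with
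$$e(U^n)+2^{-n}\mathbb E_y[D_S\Phi(U^n)]\le2^{-n}\mathbb E_y[D_S\psi_n(H_S)]+4^{-n}.$$
Hence $\sum_ne(U^n)<\infty$. By Lemma 2, $\liminf_nU^n\ge U^*$ outside a countable set of times.

Put $\psi^\lambda=\limsup_n\psi_n$. Two applications of Fatou's lemma give
$$\mathbb E_y[D_S\Phi(U^*)]\le\liminf_n\mathbb E_y[D_S\psi_n(H_S)]\le\mathbb E_y[D_S\psi^\lambda(H_S)].$$
With (18), this forces $\psi^\lambda(H_S)=\mathbb E_y[\Phi(U^*)\mid\mathcal F_S]$.

As $\lambda\to\infty$, right-continuity gives $\Phi(U^*)\to\arctan U_S^*$, boundedly. So (14) holds with $p_x=\tan(\limsup_\lambda\psi^\lambda)$. The case $S=0$ shows that $p_x$ takes values in $[0,\infty)$.

**Step 3: finiteness.** Suppose that $\zeta=\inf\{t:H_t\ne y\}$ is positive under $\mathbb P_y$ and that $\mathbf b(y)=\infty$. Then $U^{0,x}$ pays nothing before $\zeta$. Its cost satisfies
$$m(x)\ge(1-\theta)\,\mathbb E_y\int_0^\zeta(x+X_t)\,\mu(dt)\longrightarrow\infty\qquad(x\to\infty).$$
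This is impossible, since $m$ is non-increasing. ∎

**Remark.** Infinite barriers do occur. Let $H_t=y+t$, $q=1$ and $f=0$. Let $X$ be constant, except that when $H$ reaches $8^{-n}$ it jumps by $-2^n$ with probability $4^{-n}$, independently for $n\ge1$. Then $\mathbb E_yX_\infty^*\le1$. For $y=0$ and $2^n>x$, the choice $\tau=8^{-n}$ in (2) gives at least $e^{-8^{-n}}(1+k4^{-n})$. This exceeds $1$ for large $n$, so $\mathbf b(0)=\infty$.

## 7. Proof of Theorem 4

We have $\mathbb EX_1^*<\infty$ by [15, Theorem 25.18], so $\mathbb EX_t^*=O(1+t)$. Assume first that $f'(\infty)>-\infty$. Then (A) holds.

**(i)** Apply Theorem 3 with $E$ a single point.

**(ii)** Here $a=0$ and $h'\ge0$. We have $g(B)=\beta-\mathbb E\int_0^{\kappa_B}h'(B-Z_t)\,\mu(dt)$. So $g$ is non-increasing and tends to $f'(\infty)<1$. Hence $b_-\le b_+<\infty$. Write $U^{[B]}$ for the reflection in $[0,B]$. It exists for all $B>0$ by [16].

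*Necessity.* Suppose that $U^{[B]}$ is optimal for every initial capital. Let $(U,L,R)$ be this strategy started from $B$. The process $B-Z$ is the reflection in $(-\infty,B]$. By pathwise uniqueness, $U=B-Z$ before the first injection, which occurs at $\kappa_B$. Also $V'(B)=1$. The first inequality in (12), with $\tau=\infty$, gives $g(B)\le1$. So $B\ge b_-$.

For $0<\varepsilon\le B$, put $I_t=\inf_{s\le t}U_s$. Starting from $B-\varepsilon$, use the dividends $L$ and the injections $R+(\varepsilon-I)^+$. The surplus is $U-\varepsilon\wedge I\ge0$. For $z>0$, we have $I_t\ge z$ exactly when $\sup_{s\le t}Z_s\le B-z$, and then $U_t=B-Z_t$. By (5),
$$
\begin{aligned}
\varepsilon\le V(B)-V(B-\varepsilon)&\le\beta\varepsilon-\int_0^\varepsilon\big\langle1_{\{I\ge z\}}h'(U-z)\big\rangle\,dz\\
&=\int_0^\varepsilon g(B-z)\,dz\le\varepsilon g(B-\varepsilon).
\end{aligned}
$$
Hence $B\le b_+$.

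For $B=b$, the barrier of Theorem 1, the first inequality is strict by (13). So $g>1$ on $[0,b)$, and therefore
$$b=b_-. \tag{19}$$

*Sufficiency.* By (19), it remains to treat $B\in(b_-,b_+]$. Fix $\delta>0$. Since $\kappa_\delta>0$ almost surely, $M=k/\mathbb E\mu([0,\kappa_\delta))$ lies in $[k,\infty)$. For $0<\varepsilon<1$ put
$$f^\varepsilon(u)=(1-\varepsilon)f(u)+\varepsilon\big(\beta u-M(u-B)^+\big).$$
This payoff satisfies the hypotheses of (ii). The associated function $g^\varepsilon$ satisfies
$$g^\varepsilon(z)=(1-\varepsilon)g(z)+\varepsilon\beta>1\quad(z<B),$$
$$g^\varepsilon(B+\delta)\le(1-\varepsilon)g(B+\delta)+\varepsilon(\beta-k)\le1.$$
By (19), $U^{[B_\delta]}$ is optimal for $f^\varepsilon$, for some $B_\delta\in[B,B+\delta]$.

Choose $\varepsilon$ so that $|f^\varepsilon-f|\le\delta$ on $[0,B+\delta]$. Comparison with $U^{[b_-]}$ gives $e(U^{[B_\delta]})\le2\delta$ in the original problem. By Lemma 1, $|U^{[B_\delta]}-U^{[B]}|\le\delta$. Take $\delta=2^{-n}$ and apply Lemma 2(ii). This shows that $U^{[B]}$ is admissible and optimal.

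**(iii)** Let $U$ be optimal. By (19) and minimality, $U\ge U^{[b_-]}$.

Fix $\delta>0$. For small $\varepsilon>0$, the payoff $f+\varepsilon h$ satisfies the hypotheses of (ii). Its associated function is $(1-\varepsilon)g+\varepsilon\beta$, which is at most $1$ at $b_++\delta$ when $\varepsilon$ is small. So it has an optimal strategy $\tilde U=U^{[B]}$ with $B\le b_++\delta$.

By Lemma 2(i) and the optimality of $U$, we have $J(U\vee\tilde U)\ge J(\tilde U)$. But $\tilde U$ maximises $J+\varepsilon\langle h(\cdot)\rangle$. Hence $\langle h(U\vee\tilde U)\rangle\le\langle h(\tilde U)\rangle$. Since $h$ is strictly increasing, $U\le\tilde U$. By Lemma 1, $\tilde U\le U^{[b_+]}+\delta$. Let $\delta\downarrow0$.

**The case $f'(\infty)=-\infty$.** Let $f_n$ equal $f$ on $[0,n]$ and be affine with slope $f'(n)$ afterwards. Choose $n_0\ge1$ with $f'(n_0)<1$. For $n\ge n_0$ we have $f\le f_n\le f_{n_0}\le K+\theta u$, with fixed $K$ and $\theta<1$. Let $[a_n,b_n]$ and $V_n$ be the barriers and the value for $f_n$.

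The optimal surplus for $f_{n_0}$ from $0$ is bounded, so it has a finite payoff $v$ under $f$. Hence $V_n(x)\ge x+v$ for $x\ge0$. By Lemma 1, the reflection in $[a_n,b_n]$ started at $b_n$ is at least $b_n-Z\ge b_n-2X^*$. Therefore
$$b_n+v\le V_n(b_n)\le K+b_n+\langle X\rangle-(1-\theta)\big(b_n-2\langle X^*\rangle\big).$$
So the sequence $(b_n)$ is bounded.

Take $n>\sup_jb_j$. Since $f\le f_n$ with equality on $[0,n]$, the two problems have the same value. Every optimal strategy for $f$ is optimal for $f_n$, and the converse holds for surpluses bounded by $n$. In (ii) and (iii), the two functions $g$ agree on $[0,n)$, and $b_+$ is still finite. As $n$ can be arbitrarily large, all three statements pass from $f_n$ to $f$. ∎

**Remark.** A positive lower barrier is needed in (i). If $X\equiv0$ and $w'(0)>\beta\alpha/r$, then (5) shows that $a$ is the smallest minimiser of $h$, which is positive.
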